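# HIGHER SYMMETRIES AND LINEARIZATION OF FIELD EQUATIONS IN THREE OR MORE VARIABLES

Claude

*Autonomous unpublished manuscript*

# Contents

1. Introduction
2. Contact forms on a differential equation
3. Resonances
4. The Hessian of an equation
5. Linearizing coordinates
6. Classes of symmetries and conservation laws
7. Evolution equations
8. Summary

## 1. Introduction

**The problem.** This paper concerns higher order symmetries of nonlinear equations in more than two independent variables.

Let $(Y,\pi,X)$ be a fibered manifold with coordinates $x^i,u^\alpha$, $1\le i\le n$, $1\le\alpha\le N$. Consider a system of $N$ equations of order $m\geq1$,

(1.1) $$F^\alpha(x,u_I)=0,\qquad |I|\le m .$$

Denote by $\mathcal E$ its infinite prolongation, by $\mathcal E^r$ the image of $\mathcal E$ in $J^rY$, and by

(1.2) $$\ell=\sum_I F_ID_I,\qquad F_I=(\partial F^\alpha/\partial u^\beta_I),$$

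its linearization. A *symmetry* is a column $\varphi$ of functions on an open subset of $\mathcal E$ such that $\ell\varphi=0$. It has *order $k$ at* $z\in\mathcal E$ if near $z$ it is a function on $\mathcal E^k$ whose differential along the fibre of $\mathcal E^k\to\mathcal E^{k-1}$ is nonzero at $z$. It is *classical* if it is locally the characteristic of a vector field on $Y$ or, for $N=1$, of a contact vector field on $J^1Y$.

Linear equations with constant coefficients have symmetries of arbitrarily high order. For $n=2$ the soliton equations have them too. For $n\ge3$ it has long been expected that a nondegenerate equation with higher symmetries must be a linear one in disguise (see the discussion in [10], [12]). We answer the following questions for a generic class of principal symbols:

1) does a single higher symmetry force (1.1) to be linearizable, and by what kind of transformation;

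2) can nonlinearizable Euler–Lagrange equations have conservation laws with nonclassical characteristics;

3) what happens for evolution equations in two or more space variables.

**The results.** Put

$$A(p)=\sum_{|I|=m}F_I\,p^I,\qquad P(p)=\det A(p),\qquad d=Nm .$$

We call (1.1) *irreducible* if $d\ge2$ and the following conditions hold at each of its points:

(a) the polynomial $P$ is irreducible over $\mathbf C$;

(b) if $N\ge2$, the singular set of the cone $C=\{P=0\}\subset\mathbf C^n$ has codimension at least two in $C$.

Condition (a) never holds for $n=2$. For $n\ge3$ a generic symbol satisfies both conditions. For one equation of second order they say that the symbol has rank at least three.

We call (1.1) *linearizable near* $z$ if a local point transformation ($N\ge2$) or contact transformation ($N=1$) carries it, near $z$, to a linear, possibly inhomogeneous, system.

(1.3) *Let the system* (1.1) *be irreducible.*

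1) *If it has a symmetry of order $k\ge2$ at $z$, and $(d,k)\ne(3,3)$, then it is linearizable near $z$.*

2) *Suppose it is nowhere linearizable. If $d\ne3$, all its symmetries are classical. If $d=3$, they have order at most three.*

3) *If it is a nowhere linearizable Euler–Lagrange system, then the characteristic of every local conservation law is, on $\mathcal E$, a classical symmetry.*

(1.4) *Let $u_t=G(t,x,u_I)$ be a scalar evolution equation of order $m\ge2$ whose spatial symbol $Q(p)$ is nonzero and has no multiple factor. Suppose it has a symmetry of order $k\ge2$ at $z$ whose symbol at $z$ is not proportional to $Q$. Then a time-dependent contact transformation carries it, near $z$, to a linear evolution equation.*

The equations may be fully nonlinear, and may depend on $x$ in an arbitrary smooth way.

Some condition on the symbol is necessary. The sine-Gordon equation $u_{xy}=\sin u$ has the symmetry $u_{xxx}+\frac12u_x^3$, and any system acquires higher symmetries when an uncoupled free field is added. Systems with multiple characteristics are not treated here. The case $d=k=3$ is left undecided, for a reason explained in Section 3.

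**Earlier work.** The model for such statements is the Coleman–Mandula theorem on scattering matrices [6]. For classical fields, Zakharov and Schulman [16] showed that an additional integral of a translation invariant Hamiltonian wave system forces the amplitudes to vanish on the resonances, unless the dispersion law is degenerate. The use of three-wave resonances below is their idea. Related divisibility arguments underlie the symbolic method for polynomial evolution equations [14], [15]. These methods expand the equation in a formal series about a constant solution.

Complete classifications of symmetries are known for particular systems, among them the Einstein equations [2] and the Yang–Mills equations [13], which lie outside our class. Higher conservation laws of second order Euler–Lagrange equations are discussed in [5]. Kumei and Bluman [9] characterize linearizable equations by an infinite family of classical symmetries. Olver [12] shows that underdetermined variational systems have higher symmetries in every dimension. We know of no earlier theorem that derives linearizability from one higher symmetry for general equations.

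**The method.** One step resembles an idea in Krupka's work [8]. A form on a jet space may be changed by contact (pseudovertical) forms without changing its horizontal part, and among these Lepage equivalent forms one should choose the one with the simplest differential. In [8] this turns a Lagrangian with zero Euler form into a closed form on $Y$.

Here we add contact forms to the forms $dx^i$. A higher symmetry yields contact forms $\chi^i$ such that the system $dx^i+\chi^i=0$ is completely integrable and descends to $Y$ or to $J^1Y$. Its first integrals are the new independent variables. The forms $\chi^i$ come from the invariance of the second vertical derivative of $F$ under symmetries, which is analogous to the invariance of the Euler form in [8, Section 7].

**Quoted results.** Besides Bertini's theorem, the Frobenius theorem and the Poincaré lemma, we use the following facts.

1) An associated prime of a finitely generated module over a polynomial ring has height at most the projective dimension of the module. This follows from the Auslander–Buchsbaum formula [7].

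2) The coordinate ring of an irreducible hypersurface that is nonsingular in codimension one is integrally closed (Serre's criterion [7]).

3) The monodromy group of the general line section of an irreducible complex plane curve is the full symmetric group [3, Chapter III, §1].

4) Every irreducible complex plane cubic has a nonsingular point of inflection.

**Notation.** All functions are smooth and depend on finitely many jet coordinates. The $D_i$ are the total derivatives, and $I_n$ is the number of times $n$ occurs in the multi-index $I$. Repeated indices are summed. For a polynomial $\sigma$ we put

$$\Delta\sigma(\xi,\eta)=\sigma(\xi+\eta)-\sigma(\xi)-\sigma(\eta).$$

In Sections 2–6 the system (1.1) is irreducible.

## 2. Contact forms on a differential equation

**The module of contact forms.** Fix $z\in\mathcal E$. Since $P\neq0$, after a linear change of the $x^i$ we can solve (1.1) for the derivatives $u^\alpha_{n\ldots n}$ of order $m$. The functions $x^i$ and $u_I^\alpha$, $I_n<m$, are then coordinates on $\mathcal E$ near $z$.

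Let $\mathcal A$ be the ring of germs of functions at $z$. Let $\mathcal M$ be the $\mathcal A$-module of contact 1-forms on $\mathcal E$. It is spanned by the forms $\theta^\alpha_I=du^\alpha_I-u^\alpha_{Ii}dx^i$, and those with $I_n<m$ are a basis. We write $\theta$ for the column $(\theta^\alpha)$.

The $D_i$ act on $\mathcal M$ by Lie derivatives, with $D_i\theta_I=\theta_{Ii}$. On the exterior algebra of $\mathcal M$ we have

(2.1) $$d=\delta+dx^i\wedge D_i ,$$

where the vertical differential $\delta$ satisfies $\delta u_I=\theta_I$, $\delta^2=0$ and $\delta D_i=D_i\delta$.

By an *operator* we mean a matrix $U=\sum U_ID_I$ with coefficients in $\mathcal A$. We have $\ell\theta=0$, and division with remainder gives

(2.2) $$U\theta=0\iff U=V\ell\ \text{ for some operator }V .$$

Operators also act on tensor powers of $\mathcal M$ over $\mathcal A$, each $D_i$ acting by the Leibniz rule. We put $\mathcal N=\mathcal M\otimes\mathcal M$.

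(See [1], [11].)

**Order and symbol.** Let $\mathcal M_r$ be the span of the $\theta_I^\alpha$ with $|I|\le r$. Filter the tensor powers by total order. The *symbol* of an element of order at most $r$ is its class modulo elements of lower order.

Symbols of a given order are sections of a vector bundle of finite rank, and we examine them in the complexified fibres at points near $z$. We use one remark repeatedly: if a vector bundle morphism is injective on every fibre, then a section lying in its image at every point is the image of a smooth section.

At one point, the symbols of elements of $\mathcal M$ form the graded $\mathbf C[p]$-module $M$ with generators $e^1,\dots,e^N$ and relations

$$A(p)e=0,$$

where $e$ is the column $(e^\alpha)$. The symbols of elements of $\mathcal N$ form $M\otimes_{\mathbf C}M$. We call the variables of its two factors $\xi$ and $\eta$. An operator with principal symbol $U(p)$ acts on these symbols by $U(\xi+\eta)$.

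**Properties of the symbol module.** Put $R=\mathbf C[p]/(P)$ and

$$\Sigma=\{(\xi,\eta):\ \xi,\ \eta,\ \xi+\eta\in C\}.$$

The cone $C$ is not a linear subspace, so $P(\xi+\eta)$ does not vanish identically on the irreducible variety $C\times C$. Hence every component of $\Sigma$ has dimension $2n-3$.

(2.3) *The following assertions hold.*

1) *$M$ is isomorphic to a nonzero ideal of $R$. Its tensor powers over $\mathbf C$ are torsion free over the corresponding tensor powers of $R$, which are integral domains.*

2) *Every column $w\in M^N$ with $A(p)w=0$ equals $\sigma e$ for a unique $\sigma\in R$.*

3) *$A(\xi+\eta)$ is injective on $(M\otimes M)^N$, and $A(\xi+\eta+\zeta)$ is injective on $(M\otimes M\otimes M)^N$.*

4) *A polynomial that vanishes identically on no component of $\Sigma$ acts injectively on the cokernel of $A(\xi+\eta)$ in $(M\otimes M)^N$.*

The module $M$ is annihilated by $P$ and has projective dimension one, so its only associated prime is $(P)$. Its length over the discrete valuation ring $\mathbf C[p]_{(P)}$ is the valuation of $\det A$, which is one. Thus $M$ is torsion free of rank one over $R$, and 1) follows.

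A column $w$ as in 2) defines an endomorphism $e^\alpha\mapsto w^\alpha$ of $M$. If $N=1$, then $M=R$ and the assertion is clear. If $N\geq2$, the endomorphism is multiplication by an element of the fraction field that is integral over $R$. By (b) this element lies in $R$.

For 3), multiply by the adjugate matrix and use 1).

The cokernel in 4) has projective dimension at most three over $\mathbf C[\xi,\eta]$, by 3). It is supported in $\Sigma$, which has pure codimension three. Its associated primes therefore correspond to components of $\Sigma$, and 4) follows.

We record two consequences. First, by 3), $\ell$ raises the order of each nonzero element of $\mathcal N^N$ or $(\mathcal M^{\otimes3})^N$ by exactly $m$. In particular it is injective on these modules. Second, for scalars $a^i$ and a matrix $b$,

(2.4) $$a^i\theta_i+b\theta=0\ \Longrightarrow\ a^i=0,\ b=0 .$$

Indeed, the linear form $a^ip_i$ must be divisible by $P$, and the $\theta^\alpha$ are independent. The same implication holds with coefficients in any free $\mathcal A$-module.

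## 3. Resonances

**Additive functions on the characteristic cone.** The next proposition is purely algebraic.

(3.1) *Let $P$ be an irreducible homogeneous polynomial of degree $d\ge2$. Let $\sigma$ be homogeneous of degree $k\ge2$ and not divisible by $P$. If $(d,k)\ne(3,3)$, then $\Delta\sigma$ vanishes identically on no component of $\Sigma$.*

Suppose that $\Delta\sigma=0$ on a component $\Sigma_0$. Let $\Sigma'\subset\Sigma$ be the closed set of pairs whose linear span lies in $C$.

Assume first that $\Sigma_0\subset\Sigma'$. Then $\Sigma_0$ is a component of $\Sigma'$, so it is stable under the connected group $GL_2(\mathbf C)$ acting on pairs. Being closed, it is stable under all $2\times2$ matrices. Together with $(\xi,\eta)$ it thus contains $(\xi,\xi)$ and $(\eta,\eta)$. Since $\Delta\sigma(\xi,\xi)=(2^k-2)\sigma(\xi)$, we obtain $\Sigma_0\subset(C\cap\{\sigma=0\})^2$. This set has dimension $2n-4$, a contradiction.

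A general pair in $\Sigma_0$ therefore spans a projective line that is not contained in the hypersurface $P=0$. The line meets the hypersurface in the three distinct points $[\xi],[\eta],[\xi+\eta]$, so $d\ge3$. These points determine the pair up to a common factor. The Grassmannian of lines has dimension $2n-4$, and hence $\Sigma_0$ dominates it. In other words, a general line carries an ordered triple of intersection points for which $\Delta\sigma=0$.

Restrict to a general projective plane. By Bertini's theorem $P$ remains irreducible. It still does not divide $\sigma$, and a general line of the plane still carries such a triple. So we may assume $n=3$.

Let $\Gamma$ be the variety of lines meeting the curve in $d$ distinct points, together with an ordering of these points. By the monodromy theorem, $\Gamma$ is irreducible. The closed condition $\Delta\sigma=0$ on the first three points holds on a subset of full dimension, hence on all of $\Gamma$.

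Thus, whenever $\xi_1+\xi_2+\xi_3=0$ and the $\xi_j$ represent distinct intersection points of such a line, we have

$$\sigma(\xi_1)+\sigma(\xi_2)=(-1)^k\sigma(\xi_3),$$

together with the permuted equations. For even $k$ they give $\sigma=0$ on the curve. Hence $k$ is odd. Represent the intersection points by vectors $a+t_jb$, and put $s_j=\sigma(a+t_jb)$ and $t_{ij}=t_i-t_j$. The relation becomes

(3.2) $$t_{23}^k\,s_1+t_{31}^k\,s_2+t_{12}^k\,s_3=0,$$

and the same holds for any three indices.

Let $d\ge4$. On a general line all $s_j$ are nonzero. By (3.2), the antisymmetric quantities $w_{ij}=t_{ij}^k/(s_is_j)$ are of the form $c_i-c_j$. Therefore

$$w_{12}w_{34}-w_{13}w_{24}+w_{14}w_{23}=0 .$$

For the cross ratio $\kappa=t_{12}t_{34}/(t_{13}t_{24})$ this says $\kappa^k+(1-\kappa)^k=1$. The equation has finitely many roots, so $\kappa$ is constant on $\Gamma$. Permuting the points gives both $\kappa=1-\kappa$ and $\kappa=1/\kappa$, which is impossible.

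There remains the case $d=3$, $k\ge5$. Near a nonsingular inflection point the curve is $y=t^3+O(t^4)$ in suitable affine coordinates, and

$$\sigma(1,t,y(t))=ct^q+O(t^{q+1}),\qquad c\ne0.$$

Three distinct nearby points are collinear exactly when the second divided difference of $y$ vanishes. This difference is $t_1+t_2+t_3+O(|t|^2)$, so it defines a smooth surface with tangent plane $t_1+t_2+t_3=0$. The lowest terms of (3.2) give

(3.3) $$t_{23}^k\,t_1^q+t_{31}^k\,t_2^q+t_{12}^k\,t_3^q=0\qquad\text{for }t_1+t_2+t_3=0 .$$

Take $(t_1,t_2,t_3)=(-2,1+\epsilon,1-\epsilon)$ and put $f(\epsilon)=(3-\epsilon)^k(1+\epsilon)^q$. Then $f(\epsilon)-f(-\epsilon)=O(\epsilon^5)$. The coefficients of $\epsilon$ and $\epsilon^3$ in $\log f$ must therefore vanish. This requires both $q=k/3$ and $q=k/27$, and the proposition is proved.

**Example.** Let $P=p_1^2p_3-p_2^3$ and $\sigma=p_1^2p_2$. Then (3.2) is the identity (3.3) with $k=3$, $q=1$, which is true. So the exception in (3.1) is real. We know of no differential equation for which it is an exception to (1.3).

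## 4. The Hessian of an equation

**Definition.** For an operator $U$ and a column $\beta$ of elements of $\mathcal M$, put

$$U'(\beta)=\sum_I\delta U_I\otimes D_I\beta .$$

The product rule

(4.1) $$(UV)'(\beta)=U'(V\beta)+U\big(V'(\beta)\big)$$

is immediate when $U$ is a function or one of the $D_i$, and it follows in general by composition. The *Hessian* of (1.1) is

(4.2) $$K=\ell'(\theta)=\sum\frac{\partial^2F}{\partial u^\gamma_J\,\partial u^\beta_I}\ \theta^\gamma_J\otimes\theta^\beta_I\in\mathcal N^N .$$

It is symmetric in the two factors.

(Its class modulo $\ell\mathcal N^N$ is an obstruction to a connection on $\mathcal M$, of the kind introduced by Atiyah [4].)

**Invariance of the Hessian.** Let $\varphi$ be a symmetry that is a function on $\mathcal E^k$, $k\ge1$. The vector field $\sum D_I\varphi^\alpha\,\partial/\partial u^\alpha_I$ is tangent to $\mathcal E$. Its Lie derivative $L$ commutes with $\delta$ and with the $D_i$, and $L\theta=\delta\varphi$. Put $\dot\ell=\sum(LF_I)D_I$. Applying $L$ to $\ell\theta=0$ gives

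$$\dot\ell\theta+\ell\,\delta\varphi=0 .$$

The terms of order $m+k$ show that the symbol of $\delta\varphi$ is annihilated by $A(p)$. By (2.3), 2),

(4.3) $$\delta\varphi=S\theta,$$

where $S$ is an operator of order at most $k$ whose symbol of order $k$ is a scalar polynomial $\sigma(p)$. If $\varphi$ has order $k$ at $z$, then $P$ does not divide $\sigma$ at any point near $z$.

By (2.2) there is an operator $T$ such that

(4.4) $$\dot\ell+\ell S=T\ell .$$

Since $\det A\ne0$, the operator $T$ has order at most $k$ and the same scalar symbol $\sigma$.

(4.5) *The mapping $L-T$ sends the coset $K+\ell\mathcal N^N$ into $\ell\mathcal N^N$. It raises the order by at most $k$, and acts on symbols as multiplication by $-\Delta\sigma$.*

Apply (4.1) to both sides of (4.4), with $\beta=\theta$. Since $\ell\theta=0$, we get

$$\dot\ell'(\theta)+\ell'(S\theta)+\ell\big(S'(\theta)\big)=TK .$$

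By (4.2) and (4.3), the first two terms add up to $LK$. Thus $(L-T)K=-\ell(S'(\theta))$. For any $Z\in\mathcal N^N$, equation (4.4) also gives

$$(L-T)\ell Z=\dot\ell Z+\ell LZ-T\ell Z=\ell(L-S)Z .$$

Finally, $L\theta_I=D_IS\theta$. So $L$ acts on symbols by $\sigma(\xi)+\sigma(\eta)$, while $T$ acts by $\sigma(\xi+\eta)$. This proves (4.5).

**The effect of a higher symmetry.** For $k=1$ we have $\Delta\sigma=0$. For $k\geq2$ the results of Section 3 apply.

(4.6) *If there is a symmetry of order $k\ge2$ at $z$, and $(d,k)\neq(3,3)$, then*

$$K+\ell Z=0$$

*for a unique $Z\in\mathcal N^N$. This $Z$ is symmetric.*

Choose $H=K+\ell Z$ of least order $r$, and suppose $H\ne0$. By (4.5), $(L-T)H=\ell W$ for some $W$. By (2.3), 3), the order of $W$ is at most $r+k-m$. Hence the product of $\Delta\sigma$ and the symbol of $H$ lies in the image of $A(\xi+\eta)$.

By (3.1) and (2.3), 4), the symbol of $H$ itself lies in this image at every point near $z$. It is therefore the symbol of some $\ell Z_1$. Then $H-\ell Z_1$ has lower order, a contradiction.

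Uniqueness follows from the injectivity of $\ell$. Since $\ell$ commutes with the exchange of the two factors and $K$ is symmetric, $Z$ is symmetric.

**The form of $Z$.** Call an element of $\mathcal N^N$ *special* if it equals

(4.7) $$\chi^i\otimes\theta_i+\nu\otimes\theta,$$

where $\chi^i\in\mathcal M$ and $\nu$ is an $N\times N$ matrix over $\mathcal M$. By (2.4), $\chi^i$ and $\nu$ are unique.

(4.8) *If $\ell Z\in(\mathcal M\otimes\mathcal M_m)^N$, then $Z$ is special. If a special element is symmetric, then $\chi^i\in\mathcal M_1$, and for $N\ge2$ even $\chi^i\in\mathcal M_0$.*

The form $\ell\theta_i=[\ell,D_i]\theta$ has order at most $m$. Hence $\ell$ maps special elements into $(\mathcal M\otimes\mathcal M_m)^N$. By induction on the order, it suffices to show that the symbol of $Z$ is the symbol of a special element.

At a given point, write this symbol as $w_0+\dots+w_j$, where $w_s$ has degree $s$ in the second factor and $w_j\ne0$. Its product with $A(\xi+\eta)$ has degree at most $m$ in the second factor. If $j\ge1$, this gives $A(\eta)w_j=0$. If $j\ge2$, it also gives

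$$A(\eta)w_{j-1}+(\partial_\xi A)(\eta)\,w_j=0,\qquad \partial_\xi=\xi_i\,\partial/\partial\eta_i .$$

Multiply the last equation by the adjugate $A^{\rm adj}(\eta)$. The identity $A^{\rm adj}A=P\cdot1$ and its derivative along $\xi$ yield

$$(\partial_\xi P)(\eta)\,w_j=0 .$$

The nonzero polynomial $\partial_\xi P$ has bidegree $(1,d-1)$, so it is nonzero in $R\otimes R$. This contradicts (2.3), 1). Thus $j\le1$.

Now $w_0$ is the symbol of some $\nu\otimes\theta$. By (2.3), 2), $w_1$ is the symbol of some $\chi^i\otimes\theta_i$. The first assertion follows.

A symmetric special element lies in $(\mathcal M_1\otimes\mathcal M_1)^N$. Applying (2.4) with coefficients in $\mathcal M/\mathcal M_1$, we get $\chi^i\in\mathcal M_1$.

Let $N\ge2$, and identify $M$ with an ideal of $R$. The symbol of bidegree $(1,1)$ is $c(\xi,\eta)e^\alpha(\eta)$, where $c=\bar\chi^i(\xi)\eta_i$ and $\bar\chi^i$ is the first order symbol of $\chi^i$. Symmetry gives $c(\xi,\eta)e^\alpha(\eta)=c(\eta,\xi)e^\alpha(\xi)$, whence

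$$c(\xi,\eta)\,\big(e^1(\xi)e^2(\eta)-e^2(\xi)e^1(\eta)\big)=0 .$$

The second factor is nonzero, because $e^1,e^2$ are linearly independent over $\mathbf C$. So $c=0$ and $\bar\chi^i=0$, which proves (4.8).

## 5. Linearizing coordinates

**The criterion.** Together with (4.6), the following proposition gives (1.3), 1).

(5.1) *If $K+\ell Z=0$ for some $Z\in\mathcal N^N$, then* (1.1) *is linearizable near $z$.*

The proof occupies this section. As we have seen, $Z$ is symmetric and has the form (4.7).

**A flat connection.** Every element of $\mathcal M$ is $U\theta$ for some row of operators $U$. Define $\nabla:\mathcal M\to\mathcal M\otimes\mathcal M$ by

$$\nabla(U\theta)=U'(\theta)+UZ .$$

For $U=V\ell$ the right-hand side equals $V(K+\ell Z)=0$, by (4.1). So $\nabla$ is well defined, by (2.2). It commutes with the $D_i$ and satisfies

$$\nabla(f\beta)=\delta f\otimes\beta+f\nabla\beta,\qquad\nabla\theta=Z .$$

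Extend it by $\nabla(\alpha\otimes\beta)=\delta\alpha\otimes\beta-\alpha\wedge\nabla\beta$. The curvature $\nabla^2:\mathcal M\to\Lambda^2\mathcal M\otimes\mathcal M$ is $\mathcal A$-linear and commutes with the $D_i$. Hence $\ell(\nabla^2\theta)=0$. Since $\ell$ is injective on $(\mathcal M^{\otimes3})^N$, we have $\nabla^2\theta=0$.

We compute $\nabla^2\theta$ from (4.7) and $\nabla\theta_i=D_iZ$. The terms $\chi^i\wedge\chi^j\otimes\theta_{ij}$ and $(\chi^i\wedge\nu+\nu\wedge\chi^i)\otimes\theta_i$ vanish, and there remains

$$\nabla^2\theta=(\delta\chi^j-\chi^i\wedge D_i\chi^j)\otimes\theta_j+(\delta\nu-\chi^i\wedge D_i\nu-\nu\wedge\nu)\otimes\theta .$$

Put $\hat\delta=\delta-\chi^i\wedge D_i$. By (2.4),

(5.2) $$\hat\delta\chi^j=0,\qquad\hat\delta\nu=\nu\wedge\nu .$$

The symmetry of $Z$ means $\chi^i\wedge\theta_i+\nu\wedge\theta=0$, that is,

(5.3) $$\hat\delta\theta=\nu\wedge\theta .$$

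**Lepage equivalents of the forms $dx^i$.** Set

$$\omega^i=dx^i+\chi^i .$$

These forms have horizontal parts $dx^i$, and (2.1) becomes

(5.4) $$d=\hat\delta+\omega^i\wedge D_i .$$

By (5.2), we have $d\omega^j\equiv0$ and $d\nu\equiv\nu\wedge\nu$ modulo the $\omega^i$. All these forms are defined on some finite dimensional $\mathcal E^r$, where the Frobenius theorem applies. It provides functions $y^1,\dots,y^n$ and an invertible matrix function $\Lambda$ such that

(5.5) $$dy^a=(D_iy^a)\,\omega^i,\qquad\hat\delta\Lambda=-\Lambda\nu .$$

We normalize them so that $(D_iy^a)$ and $\Lambda$ are identity matrices at $z$. By (5.4), a function $f$ satisfies $\hat\delta f=0$ exactly when it is a function of the $y^a$.

Put $\tilde\theta=\Lambda\theta$. By (5.3) and (5.5), $\hat\delta\tilde\theta=0$. So $\tilde\theta$ is closed on the level sets of $y$. The Poincaré lemma with parameters gives columns of functions $v,v_a$ with

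(5.6) $$\Lambda\theta=dv-v_a\,dy^a .$$

Let $\tilde D_a$ be the combinations of the $D_i$ for which $\tilde D_ay^b=\delta_a^b$. Then $v_a=\tilde D_av$ and $\tilde\theta=\hat\delta v$.

**Descent to $Y$ or $J^1Y$.** Let $N\ge2$. By (4.8), $\chi^i\in\mathcal M_0$. By (5.5) and (5.6), the forms $dy^a,dv^\alpha$ have the same span as $dx^i,du^\alpha$. So $(y,v)$ are local coordinates on $Y$.

Let $N=1$. Then $m\ge2$, and $\mathcal E^1$ is open in $J^1Y$. Since $\chi^i\in\mathcal M_1$, the same formulas show that $y$ and $v$ are functions on $J^1Y$. So are $\Lambda$ and $v_a$, because $\theta$ and the $dy^a$ are independent. As $\theta$ is a contact form on $J^1Y$, equation (5.6) says that $(y,v,v_a)$ is a contact transformation.

In both cases the transformation prolongs near $z$, since $(D_iy^a)$ is invertible. The new jet coordinates are $v_I=\tilde D_Iv$.

(For $N\ge2$, the form $dy^1\wedge\dots\wedge dy^n$ is the closed form on $Y$ that [8, Section 5] assigns to the null Lagrangian $\det(D_iy^a)$.)

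**The transformed equation.** Put $\hat\nabla\beta=\nabla\beta-\chi^i\otimes D_i\beta$. Then

$$\hat\nabla(f\beta)=\hat\delta f\otimes\beta+f\hat\nabla\beta,\qquad\hat\nabla\theta=\nu\otimes\theta,$$

and so $\hat\nabla\tilde\theta=0$ by (5.5). For $V=c^iD_i$, direct expansion gives

$$[\hat\delta,V]f=(D_if)\,\gamma^i,\qquad[\hat\nabla,V]\beta=\gamma^i\otimes D_i\beta,\qquad\gamma^i=\hat\delta c^i+V\chi^i .$$

Take $V=\tilde D_a$ and $f=y^b$. The first commutator then vanishes, so $\gamma^i=0$. Thus $\tilde D_a$ commutes with $\hat\delta$ on functions, and with $\hat\nabla$. For $\tilde\theta_I=\tilde D_I\tilde\theta$ we obtain

(5.7) $$\tilde\theta_I=\hat\delta v_I,\qquad\hat\nabla\tilde\theta_I=0 .$$

At $z$ the forms $\tilde\theta_I$ and $\theta_I$ have the same symbols. Therefore the $\tilde\theta^\alpha_I$ with $|I|\le m$, $I_n<m$ are a basis of $\mathcal M_m$. In this basis, expand the $m$-th derivative with respect to $y^n$:

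(5.8) $$\tilde\theta_{n\ldots n}=\sum B_I\tilde\theta_I .$$

Applying $\hat\nabla$ gives $\sum\hat\delta B_I\otimes\tilde\theta_I=0$. Hence the matrices $B_I$ depend only on $y$. By (5.7) and (5.8), $\hat\delta(v_{n\ldots n}-\sum B_Iv_I)=0$, so on $\mathcal E$ we have

(5.9) $$v_{n\ldots n}=\sum B_I(y)\,v_I+f(y).$$

Both (1.1) and (5.9) define submanifolds of codimension $N$ in $J^mY$. They therefore coincide near the projection of $z$. This proves (5.1).

## 6. Classes of symmetries and conservation laws

**Symmetries of first order.** We need one more observation.

(6.1) *A symmetry that is a function on $\mathcal E^1$ is classical.*

For $N=1$, every function on $J^1Y$ is the characteristic of a contact vector field. Let $N\ge2$. By (4.3), $\delta\varphi=a^i\theta_i+b\theta$ with scalars $a^i$. Since $\delta^2\varphi=0$, the special element $\delta a^i\otimes\theta_i+\delta b\otimes\theta$ is symmetric. By (4.8), $\delta a^i\in\mathcal M_0$. Then

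$$\delta(\varphi-a^iu_i)=b\theta-u_i\,\delta a^i$$

also has order zero. Hence $\varphi=a^i(x,u)u_i+c(x,u)$, which is the characteristic of a vector field on $Y$.

Now let $\varphi$ be any symmetry, and let $k$ be the highest order of a coordinate on which it depends in a given chart. It has order $k$ at some point of the chart. So (1.3), 2) follows from (1.3), 1) and (6.1).

**Conservation laws.** Every local conservation law of (1.1) is equivalent to one of the form $D_iJ^i=\psi_\alpha F^\alpha$. The column $\psi$ is its characteristic [11]. The right-hand side is a null Lagrangian. Applying the Euler operator to it and restricting to $\mathcal E$, we get $\ell^*\psi=0$, where $\ell^*$ is the formal adjoint.

For Euler–Lagrange expressions $\ell^*=\ell$ [11], so $\psi$ is a symmetry. Moreover $A(-p)^{\mathsf T}=A(p)$, so $P$ is even and $d\ne3$. Thus (1.3), 3) follows from (1.3), 2).

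## 7. Evolution equations

**Setting.** Consider $u_t=G(t,x,u_I)$, where $x\in\mathbf R^n$ and $I$ is now a spatial multi-index with $|I|\le m$. The coordinates on $\mathcal E$ are $t,x,u_I$, and orders refer to spatial derivatives. Put

$$\ell_G=\sum\frac{\partial G}{\partial u_I}D_I,\qquad\ell=D_t-\ell_G .$$

Let $Q$ be the principal symbol of $\ell_G$. The $\theta_I$ are a basis of $\mathcal M$, and $M=\mathbf C[p]$. The following proposition replaces (3.1).

(7.1) *Let $Q$ and $\sigma$ be nonzero homogeneous polynomials of degrees $m,k\ge2$, and let $Q$ have no multiple factor. If $\sigma$ is not proportional to $Q$, then $\Delta Q$ and $\Delta\sigma$ are relatively prime.*

The part of $\Delta Q$ of lowest degree in $\xi$ is $\xi_i\,\partial Q(\eta)/\partial\eta_i$. It is irreducible, because the partial derivatives of $Q$ have no common factor. Factors of $\Delta Q$ are homogeneous, and their lowest parts multiply. Hence $\Delta Q$ is irreducible.

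Suppose $\Delta\sigma=W\Delta Q$. The terms linear in $\xi$ give $d\sigma=W_0\,dQ$, where $W_0=W(0,\cdot)$. Euler's identity then gives $k\sigma=mW_0Q$. So $\sigma^m/Q^k$ is constant. Since $Q$ has no multiple factor, $\sigma=cQ^j$ for an integer $j$.

It follows that $\Delta Q$ divides $(Q(\xi)+Q(\eta))^j-Q(\xi)^j-Q(\eta)^j$. For $j\ge2$ this is a product of nonzero polynomials $aQ(\xi)+bQ(\eta)$ of degree $m$. None of them is a multiple of $\Delta Q$, which contains only mixed terms. Hence $j=1$.

**Linearization.** We now prove (1.4). Formula (2.2) holds for operators involving $D_t$. On symbols in $\mathcal N$, the derivation $D_t$ acts by $Q(\xi)+Q(\eta)$. So $\ell$ raises the order by $m$ and has symbol $-\Delta Q$. On $\mathcal M^{\otimes3}$ its symbol is

$$Q(\xi)+Q(\eta)+Q(\zeta)-Q(\xi+\eta+\zeta).$$

Both polynomials are nonzero, so $\ell$ is injective on both modules.

For a symmetry, write $\delta\varphi=S\theta$ with a spatial operator $S$. Its principal symbol $\sigma$ is what (1.4) calls the symbol of $\varphi$. The spatial operator $\dot\ell+[\ell,S]$ annihilates $\theta$, and therefore

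(7.2) $$\dot\ell+[\ell,S]=0 .$$

Thus (4.5) holds with $T=S$. The proof of (4.6), with (7.1) in place of (3.1) and (2.3), 4), gives a symmetric $Z$ with $K+\ell Z=0$.

The polynomial $\Delta Q$ has degree $m-1$ in $\eta$. If its product with a symbol has degree at most $m$ in $\eta$, then that symbol has degree at most one in $\eta$. The induction in (4.8) therefore shows that $Z$ has the form (4.7) with spatial $i$. By symmetry, $\chi^i\in\mathcal M_1$.

Section 5 now applies, with the additional form $\omega^0=dt$ and with $y^0=t$. The functions $y^a$ and $v$ depend on $t,x,u,u_i$. For fixed $t$, equation (5.6) defines a contact transformation. In place of (5.8) we expand $\tilde D_0\tilde\theta\in\mathcal M_m$ in the basis of the spatial derivatives $\tilde\theta_I$. The same argument gives

$$v_t=\sum_{|I|\le m}B_I(t,y)\,v_I+f(t,y),$$

and (1.4) is proved.

**The remaining symmetries.** The symbols excluded in (1.4) come from transformations of time.

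(7.3) *Let $Q$ have no multiple factor, and let its first partial derivatives be linearly independent. If the equation is nowhere linearizable in the sense of* (1.4)*, then every symmetry is locally of the form $c(t)u_t+\varphi_1(t,x,u,u_i)$.*

By (1.4), $S$ has order at most $m$, and its symbol of order $m$ is $cQ$ for some function $c$. The terms of order $2m-1$ in (7.2) give $Q\,(\partial Q/\partial p_i)\,D_ic=0$. So all $D_ic$ vanish, and $c=c(t)$.

Put $\varphi_1=\varphi-cG$ and $S_1=S-c\ell_G$. Then $\delta\varphi_1=S_1\theta$, and $S_1$ has order $k_1<m$. The mapping

$$L-S-\ell\circ c=(L-cD_t)-S_1-\frac{dc}{dt}$$

sends $K+\ell\mathcal N$ into $\ell\mathcal N$. The derivation $L-cD_t$ commutes with the spatial $D_i$ and sends $\theta$ to $S_1\theta$.

If $k_1\ge2$, the mapping therefore acts on symbols by $-\Delta\sigma_1$, where $\sigma_1$ is the principal symbol of $S_1$. Near a point where $\sigma_1\ne0$, the preceding proof would then linearize the equation. Hence $k_1\le1$, as claimed.

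**Examples.** Nonzero elements of $\ell\mathcal N^N$ have order at least $m$. A nonzero Hessian of lower order thus rules out the symmetries in (1.3), 1) and (1.4) without further computation.

For $\Box u=f(x,u)$ with $n\ge3$, we have $K=-f_{uu}\,\theta\otimes\theta$. So all symmetries are classical wherever $f_{uu}\ne0$.

For the Zakharov–Kuznetsov equation $u_t=u_{xxx}+u_{xyy}+uu_x$, the Hessian $K=-\theta\otimes\theta_x-\theta_x\otimes\theta$ has order one. So all its symmetries have the form given in (7.3).

## 8. Summary

For determined systems with an *irreducible* symbol, one symmetry of order at least two implies local *linearizability* by a point or contact transformation. The only undecided case is a third order symmetry together with a cubic characteristic cone. In particular, nowhere linearizable systems of this class have no hierarchies of symmetries of increasing order, and in the Euler–Lagrange case all their *conservation laws* have classical characteristics. A corresponding theorem holds for scalar *evolution equations* whose spatial symbol has no multiple factor. In both settings the symmetry forces the *Hessian* of the equation into the image of the linearized operator. This yields *Lepage equivalents* of the forms $dx^i$ whose first integrals are the new independent variables.
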